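\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bs}{\backslash}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ricci}{\operatorname{Ricci}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\size}{\operatorname{size}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Colourings, volume and homology growth]
{Colourings, volume and homology growth\\ of aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

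\begin{abstract}
We give short proofs of two theorems of Sauer on the mod~$p$ and torsion
homology of closed aspherical manifolds. 1)~The upper bound by volume is
obtained by counting pairs of points in a finite metric space; the argument
needs only the average volume of unit balls. 2)~The vanishing of homology
growth in the presence of an amenable cover of small multiplicity is obtained
by ordering a finite group at random.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $M$ be a closed connected manifold of dimension $n\ge 1$ which is
\emph{aspherical}, meaning that it has a contractible universal cover
$\widetilde M$. A \emph{residual chain} in $\Gamma=\pi_1(M)$ consists of finite
index normal subgroups $\Gamma_1\supset\Gamma_2\supset\cdots$ with
$\bigcap_i\Gamma_i=\{1\}$. Given one, we write $M_i=\Gamma_i\bs\widetilde M$ and
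ask how the homology of $M_i$ compares with the degree $[\Gamma:\Gamma_i]$.

For rational homology the answer is given by L\"uck's approximation
theorem~\cite{lueck}. We are concerned with homology mod~$p$ and with torsion,
which we collect in one number:
\[
  \size(M):=\sup_{k\ge 0,\ p\text{ prime}}
  \max\bigl\{\dim_{\bbF_p}H_k(M;\bbF_p),\ \log|\tors H_k(M;\bbZ)|\bigr\}.
\]
Sauer~\cite{sauer} proved two theorems about these invariants. The first bounds
them by volume and rests on deep work of Guth~\cite{guth}. The second says that
they grow sublinearly if $M$ has an amenable cover of multiplicity at most $n$,
and rests on the Ornstein--Weiss Rokhlin lemma. In this paper both theorems are
proved in full by finite combinatorics and textbook algebraic topology. No
orientability is assumed anywhere.

\subsection{Statement of results}
In a Riemannian manifold, $B(x,\rho)$ denotes the open ball of radius $\rho$
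around $x$. The \emph{systole} is at least $1$ if all loops of length less
than~$1$ are contractible.

\begin{theorem}\label{thm: volume}
There are constants $C(n)>0$ such that every closed aspherical Riemannian
$n$-manifold $M$ of systole at least $1$ satisfies
\[
  \size(M)\le C(n)\int_M\vol B(x,1)\,dx.
\]
In particular, $\size(M)\le C(n)V_0\vol(M)$ if no $1$-ball of $M$ has volume
greater than~$V_0$.
\end{theorem}

The last assertion is \cite[Theorem~1.1]{sauer}; the strict inequalities stated
there hold with $C(n,V_0)=2C(n)V_0$.

\begin{remark}[Earlier proofs]\label{rem: earlier}
Sauer quotes from~\cite{guth} a bound for the number of simplices in a
fundamental cycle. The simplest earlier approach to such bounds that we know is
due to Alpert~\cite{alpert}. She uses the nearly minimal separating
hypersurfaces of Papasoglu~\cite{papasoglu}; see also
\cite{guth-minimal,nabutovsky}. This involves nested Riemannian polyhedra,
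smoothed distance functions, transversality, the coarea inequality and the
triangulation of Whitney stratified sets. None of these is needed below. On the
other hand, her constants are better than ours, and for the simplicial volume
Zhang~\cite{zhang} has refined her method so that the dependence on $V_0$
becomes polylogarithmic.
\end{remark}

\begin{corollary}[{\cite[Corollary~1.3]{sauer}}]
Suppose that $M$ is a closed aspherical Riemannian $n$-manifold and that no
$1$-ball of $\widetilde M$ has volume greater than $V_0$. Then, along any
residual chain,
\[
  \limsup_{i\to\infty}\frac{\size(M_i)}{[\Gamma:\Gamma_i]}\le C(n)V_0\vol(M).
\]
\end{corollary}

\begin{proof}
The elements of $\Gamma$ that move some point of $\widetilde M$ by less than $1$
form finitely many conjugacy classes. For large $i$ the normal subgroup
$\Gamma_i$ contains none of them except the identity, so $M_i$ has systole at
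least $1$. Each $1$-ball of $M_i$ is the image of a $1$-ball of $\widetilde M$.
Theorem~\ref{thm: volume} therefore gives
$\size(M_i)\le C(n)V_0[\Gamma:\Gamma_i]\vol(M)$.
\end{proof}

With a lower bound on the Ricci curvature, small balls force the growth to
vanish.

\begin{theorem}[{\cite[Theorem~1.5]{sauer}}]\label{thm: gap}
There are constants $\epsilon(n)>0$ such that
$\size(M_i)/[\Gamma:\Gamma_i]\to 0$ along any residual chain whenever $M$ is a
closed aspherical Riemannian $n$-manifold with $\ricci(M)\ge -1$ and
$\vol B(x,1)\le\epsilon(n)$ for all $x\in M$.
\end{theorem}

An open cover of $M$ is \emph{amenable} if $\pi_1(U,x)$ has amenable image in
$\pi_1(M,x)$ for each member $U$ and each $x\in U$. By a theorem of
Gromov~\cite[Section~3.4]{gromov}, one can choose $\epsilon(n)>0$ so that the two
metric conditions in Theorem~\ref{thm: gap} guarantee an amenable open cover of
multiplicity at most $n$. Just as in~\cite{sauer}, this reduces
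Theorem~\ref{thm: gap} to the next statement. Gromov's theorem is used for
nothing else.

\begin{theorem}[{\cite[Theorem~1.6]{sauer}}]\label{thm: amenable}
Suppose that a closed aspherical topological $n$-manifold $M$ has an amenable
open cover in which no point lies in more than $n$ members. Then, along any
residual chain,
\[
  \lim_{i\to\infty}\frac{\size(M_i)}{[\Gamma:\Gamma_i]}=0.
\]
\end{theorem}

\begin{remark}[Relation to the integral foliated simplicial volume]
For smooth oriented $M$, L\"oh, Moraschini and Sauer~\cite{lms} gave a second
proof of Theorem~\ref{thm: amenable}, by showing that the integral foliated
simplicial volume vanishes. Our pigeonhole step in
Subsection~\ref{sub: setup} is the same as theirs. They continue with Rokhlin
partitions of a measure preserving action and then pass from the profinite
action back to finite covers. We work in the finite quotient directly.
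\end{remark}

\subsection{On the proofs}
Theorems~\ref{thm: volume} and~\ref{thm: amenable} are proved in the same two
steps.
\begin{enumerate}
\item Colour the vertices of the nerve of an equivariant cover of $\widetilde M$
  so that few orbits of $n$-simplices are \emph{rainbow}, that is, carry $n+1$
  different colours.
\item Bound $\size(M)$ by the number of these orbits.
\end{enumerate}

The second step occupies Section~\ref{sec: colourings}. Counting rainbow
simplices is an idea of Gromov~\cite[Section~3.2]{gromov-sing}, also used
in~\cite{alpert,lms}. The passage to homology by Poincar\'e duality and Gabber's
determinant estimate~\cite[Lemma~1]{soule} follows \cite[Section~3]{sauer}. We
twist the fundamental class by the orientation character, which removes the
reduction to orientable manifolds in \cite[Section~2]{sauer}.

For Theorem~\ref{thm: volume} we replace $M$ by a very fine net. From the net we
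remove, $n$ times in a row, a largest subset that falls apart into small
clusters. Each cluster receives one colour, so every rainbow $n$-simplex has a
vertex among the points left over. Maximality is exploited by the exchange
argument with which Avvakumov, Balitskiy, Hubard and
Karasev~\cite[Section~2]{abhk} discretized Papasoglu's method to prove a systolic
inequality for simplicial complexes. It yields~\eqref{eq: local}, a finite
analogue of \cite[Lemma~7]{alpert}. Passing between discrete and Riemannian
systolic inequalities by fine discretization appears in~\cite{chm}. What we add
is that the whole homology estimate can be carried out on the net, with no
hypersurface or triangulation: a double count bounds the number of leftover
points, and the mesh of the net cancels from the bound.

For Theorem~\ref{thm: amenable} we order $\Gamma/\Gamma_i$ at random and colour
$\gamma$ by the first element of $\gamma F$, where $F$ is a F{\o}lner set. That
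nearly equal sets tend to have the same first element is Broder's min-hash
principle~\cite{broder}. It takes over the role of the Rokhlin lemma.

\section{Bounds by colourings}\label{sec: colourings}

In this section $M$ is a closed aspherical topological $n$-manifold, and
$\Gamma$ is the deck group of $\pr\colon\widetilde M\to M$. We use two standard
facts. First, $\widetilde M$ is a finite-dimensional model of $E\Gamma$. So
$\Gamma$ is torsion-free, and every $\Gamma$-map $\widetilde M\to\widetilde M$ is
$\Gamma$-homotopic to the identity. Second, let $\calO$ be the orientation local
system of $M$ and $[M]\in H_n(M;\calO)$ the fundamental class. For $A=\bbZ$ or
$A=\bbF_p$, Poincar\'e duality \cite[Section~3.H]{hatcher} is the isomorphism
\begin{equation}\label{eq: duality}
  H^{n-k}(M;\calO\otimes A)\xrightarrow{\ \cong\ }H_k(M;A),\qquad
  \alpha\mapsto\alpha\cap[M].
\end{equation}

\begin{defn}
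An \emph{equivariant cover} is a cover $(W_v)_{v\in V}$ of $\widetilde M$ by
relatively compact open sets, indexed by a free $\Gamma$-set $V$ with finitely
many orbits, such that $W_{\gamma v}=\gamma W_v$. The simplices of its
\emph{nerve} $K$ are the finite non-empty sets $\sigma\subset V$ with
$\bigcap_{v\in\sigma}W_v\ne\emptyset$. A \emph{colouring} is a $\Gamma$-map
$c\colon V\to V$. A simplex is \emph{rainbow} if $c$ is injective on it.
\end{defn}

Since $\Gamma$ acts properly on $\widetilde M$, an equivariant cover is locally
finite and $K$ has finitely many orbits of simplices. The dimension of $K$ may
exceed $n$.

\begin{theorem}\label{thm: rainbow}
If some equivariant cover has a colouring with at most $N$ orbits of rainbow
$n$-simplices, then $\size(M)\le 4^nN$.
\end{theorem}

\begin{proof}
The sets $c(\sigma)$, $\sigma\in K$, form a simplicial complex $c(K)$ on which
$\Gamma$ acts. Each of its $n$-simplices is the image of a rainbow $n$-simplex:
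keep one vertex of $\sigma$ of each colour. An element of $\Gamma$ that preserves
a simplex of $c(K)$ has a positive power that fixes a vertex, so it is trivial.
Hence $Q=\Gamma\bs c(K)$ is a finite CW complex with one cell for each orbit of
simplices, and it has at most $N$ cells of dimension $n$.

An equivariant partition of unity gives a $\Gamma$-map
$\widetilde M\to K\to c(K)$. As $\widetilde M$ is contractible, we can build a
$\Gamma$-map $c(K)\to\widetilde M$ skeleton by skeleton, one orbit of simplices
at a time. On quotients we obtain
\[
  M\xrightarrow{\ f\ }Q\xrightarrow{\ g\ }M,\qquad g\circ f\simeq\id.
\]
Thus $g_*\colon H_n(Q;g^*\calO)\to H_n(M;\calO)$ is onto. Let $L\subset Q$ consist
of the $n$-cells and all their faces, and put $h=g|_L$. Every cellular $n$-cycle
of $Q$ lies in $L$, so $[M]=h_*z$ for some $z\in H_n(L;h^*\calO)$. The identity
\[
  \alpha\cap[M]=h_*(h^*\alpha\cap z)
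\]
shows that the isomorphism~\eqref{eq: duality} factors through $H_k(L;A)$.
Therefore $H_k(M;A)$ embeds into $H_k(L;A)$, and it remains to estimate the
latter group.

The complex $L$ has at most $\binom{n+1}{k+1}N\le 2^nN$ cells of dimension $k$.
This bounds $\dim_{\bbF_p}H_k(L;\bbF_p)$. The group $H_k(L;\bbZ)$ is a subgroup of
the cokernel of the cellular boundary matrix $\partial_{k+1}$. Let $q\le 2^nN$ be
the rank of this matrix. By the Smith normal form,
$|\tors\coker\partial_{k+1}|$ is the greatest common divisor of its $q\times q$
minors. Every column has $\ell^1$-norm at most $n+1$, so by Hadamard's inequality
these minors have absolute value at most $(n+1)^q$. Hence
\[
  \log|\tors H_k(L;\bbZ)|\le 2^nN\log(n+1)\le 4^nN.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm: volume}}

\subsection{Finite metric spaces}
Fix an integer $r\ge 1$ and put $\delta=1/(8nr)$. A subset $Y$ of a metric space
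$X$ is \emph{clustered} if there is a \emph{centre map} $\zeta\colon Y\to X$ that
moves points by at most $1/4$ and satisfies $\zeta(y)=\zeta(y')$ whenever
$d(y,y')\le\delta$. The empty set is clustered.

\begin{lemma}\label{lem: layers}
Every finite metric space $X$ is the disjoint union of $n$ clustered sets
$Y_1,\ldots,Y_n$ and a set $E$ with
\[
  r^{2n}|E|\le\bigl|\{(x,y)\in X\times X\mid d(x,y)\le 1/4\}\bigr|.
\]
\end{lemma}

\begin{proof}
Put $X_0=X$. For $j=1,\ldots,n$ let $Y_j$ have the largest cardinality among the
clustered subsets of $X$ contained in $X_{j-1}$, and put
$X_j=X_{j-1}\setminus Y_j$. Let $E=X_n$.

For $x\in X$ write $B_t=B_t(x)=\{y\in X\mid d(x,y)\le t\delta\}$. If
$1\le t\le 2nr$, then
\[
  (Y_j\setminus B_t)\cup(X_{j-1}\cap B_{t-1})
\]
is clustered. Indeed, its two parts are more than $\delta$ apart, so we may keep
the centre map of $Y_j$ on the first part and send the second part to $x$.
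Maximality of $Y_j$ gives $|X_{j-1}\cap B_{t-1}|\le|Y_j\cap B_t|$, that is,
\[
  |X_j\cap B_t|\le|X_{j-1}\cap B_t|-|X_{j-1}\cap B_{t-1}|.
\]
Summing over $t=s+1,\ldots,s+r$ we get
$r|X_j\cap B_s|\le|X_{j-1}\cap B_{s+r}|$ for all integers $0\le s\le 2nr-r$.
Using this for $j=n,\ldots,1$ in turn yields
\begin{equation}\label{eq: local}
  r^n|E\cap B_s(x)|\le|B_{s+nr}(x)|\qquad
  \text{for all $x\in X$ and $s=0,\ldots,nr$.}
\end{equation}
The cases $s=0$ and $s=nr$ of~\eqref{eq: local} now give
\[
  r^{2n}|E|\le r^n\sum_{e\in E}|B_{nr}(e)|
  =r^n\sum_{x\in X}|E\cap B_{nr}(x)|\le\sum_{x\in X}|B_{2nr}(x)|.
\]
This is the assertion, since $2nr\delta=1/4$.
\end{proof}

\subsection{Conclusion of the proof}
Let $M$ be as in Theorem~\ref{thm: volume}, and let $\omega_n$ be the volume of
the Euclidean unit $n$-ball. By compactness we can take $r$ so large that every
ball in $M$ of radius $\rho\le 2\delta$ has volume between
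$\frac12\omega_n\rho^n$ and $2\omega_n\rho^n$. The number $r$ depends on $M$, but
it will cancel.

Let $X\subset M$ be a maximal set with pairwise distances at least $\delta/2$.
The balls $B(x,\delta/4)$, $x\in X$, are disjoint, and each has volume at least
\[
  \tfrac12\omega_n(\delta/4)^n=a_nr^{-n},\qquad
  \text{where }a_n:=\tfrac12\omega_n(32n)^{-n}.
\]
In particular $X$ is finite. Comparison with the volume of $B(x,5\delta/4)$ shows
that at most $D_n:=4\cdot 5^n$ points of $X$ lie within distance $\delta$ of a
given $x\in X$.

Decompose $X$, with the distance of $M$, as in Lemma~\ref{lem: layers}. The
products $B(x,\delta/4)\times B(y,\delta/4)$ with $x,y\in X$ and $d(x,y)\le 1/4$
are disjoint. They lie in the set of pairs at distance less than $1$, whose
volume in $M\times M$ is $I:=\int_M\vol B(x,1)\,dx$. So there are at most
$r^{2n}a_n^{-2}I$ such products, and the lemma gives
\begin{equation}\label{eq: leftover}
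  |E|\le a_n^{-2}I.
\end{equation}

Put $V=\pr^{-1}(X)$. By maximality of $X$, the balls
$W_v=B(v,\delta/2)\subset\widetilde M$ form an equivariant cover. Adjacent
vertices of its nerve are less than $\delta\le 1/8$ apart. Let
$\zeta\colon X\to X$ be a centre map on each $Y_j$ and the identity on $E$. The
hypothesis on the systole says that distinct lifts of a point of $M$ are at least
$1$ apart. Hence $\zeta(\pr v)$ has exactly one lift $c(v)$ within distance $1/4$
of $v$. By uniqueness $c$ is equivariant, so it is a colouring.

Suppose that adjacent vertices $v,w$ lie over the same set $Y_j$. Then $c(v)$ and
$c(w)$ lift the same point and are less than $1/2+\delta<1$ apart, so they are
equal. A rainbow simplex thus has at most one vertex over each of
$Y_1,\ldots,Y_n$. If it has $n+1$ vertices, one of them lies over $E$. After
translating the simplex, that vertex is one of $|E|$ lifts fixed in advance. Its
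neighbours are less than $2\delta<1$ apart, so they project injectively to $X$,
and there are at most $D_n$ of them. Consequently there are at most $D_n^n|E|$
orbits of rainbow $n$-simplices. Theorem~\ref{thm: rainbow}
and~\eqref{eq: leftover} give
\[
  \size(M)\le(4D_n)^na_n^{-2}I,
\]
which is Theorem~\ref{thm: volume} with $C(n)=(4D_n)^na_n^{-2}$.\qed

\section{Proof of Theorem~\ref{thm: amenable}}

\subsection{Setup}\label{sub: setup}
Passing to components and then to a finite subcover, we may assume that the
amenable cover consists of connected sets $U_1,\ldots,U_m$. Choose a component
$\widetilde U_j$ of $\pr^{-1}(U_j)$. Its stabilizer $\Lambda_j<\Gamma$ is
conjugate to the image of $\pi_1(U_j)$, hence amenable. Since $M$ is compact and
$\pr(\widetilde U_j)=U_j$, there is a relatively compact open set
$O\subset\widetilde M$ so large that the projections of the sets
$W_j=\widetilde U_j\cap O$ still cover $M$. Then
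\[
  W_{(\gamma,j)}:=\gamma W_j,\qquad(\gamma,j)\in V:=\Gamma\times\{1,\ldots,m\},
\]
is an equivariant cover. Let $T$ be the number of $\Gamma$-orbits of
$n$-simplices in its nerve~$K$.

The set $S_j=\{s\in\Gamma\mid W_j\cap sW_j\ne\emptyset\}$ is finite. It lies in
$\Lambda_j$, because $\Gamma$ permutes the components of $\pr^{-1}(U_j)$. If
$\sigma$ is a simplex of $K$, then the sets $U_j$ whose index occurs in $\sigma$
have a common point, so at most $n$ indices occur. Therefore every $n$-simplex
contains two distinct vertices of the form
\begin{equation}\label{eq: pair}
  (\gamma,j)\quad\text{and}\quad(\gamma s,j)\qquad\text{with }s\in S_j.
\end{equation}

\subsection{A random colouring}
Let $\epsilon>0$. F{\o}lner's criterion for amenability provides finite non-empty
sets $F_j\subset\Lambda_j$ with
$|F_j\mathbin{\triangle}sF_j|\le\epsilon|F_j|$ for all $s\in S_j$. For all large
$i$ the finite set $\bigcup_j(F_j\cup S_jF_j)$ injects into $\Gamma/\Gamma_i$,
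and then so does each of its left translates. Fix such an~$i$.

Choose a linear order on the finite set $\Gamma/\Gamma_i$ uniformly at random.
If a non-empty set $F\subset\Gamma$ injects into $\Gamma/\Gamma_i$, let $\min F$
be the element of $F$ whose image comes first. Define
\[
  c\colon V\to V,\qquad c(\gamma,j)=\bigl(\min(\gamma F_j),\,j\bigr).
\]
Left multiplication by the normal subgroup $\Gamma_i$ does not change images in
$\Gamma/\Gamma_i$, so $c$ is $\Gamma_i$-equivariant.

Given an $n$-simplex of $K$, pick two of its vertices as in~\eqref{eq: pair}. The
element $\min(\gamma F_j\cup\gamma sF_j)$ is uniformly distributed in
$\gamma F_j\cup\gamma sF_j$. Whenever it belongs to
$\gamma F_j\cap\gamma sF_j$, the two vertices have the same colour. The simplex
is therefore rainbow with probability at most
\[
  \frac{|F_j\mathbin{\triangle}sF_j|}{|F_j\cup sF_j|}\le\epsilon.
\]

\subsection{Conclusion of the proof}
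The family $(W_v)_{v\in V}$ is also an equivariant cover for the deck group
$\Gamma_i$ of $\widetilde M\to M_i$, and $K$ has at most $T[\Gamma:\Gamma_i]$
orbits of $n$-simplices under $\Gamma_i$. The expected number of rainbow orbits
is thus at most $\epsilon T[\Gamma:\Gamma_i]$. Take an order for which the number
does not exceed its expectation. Theorem~\ref{thm: rainbow}, applied to $M_i$,
gives
\[
  \size(M_i)\le 4^nT\epsilon\,[\Gamma:\Gamma_i].
\]
This holds for all large $i$, and $T$ does not depend on $\epsilon$.
Theorem~\ref{thm: amenable} follows.\qed

\end{document}
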